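\documentclass{amsart}
\usepackage{amssymb}
\usepackage[french,english]{babel}

\renewcommand{\hat}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfD}{\mathsf{D}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\gAut}{\mathbf{Aut}}
\DeclareMathOperator{\gPGO}{\mathbf{PGO}}
\DeclareMathOperator{\gPGU}{\mathbf{PGU}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\title[Outer automorphisms and leading coefficients]{Outer automorphisms
  of classical groups and leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

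\begin{abstract}
  A simple algebraic group can have outer automorphisms only if its
  Tits class is fixed by a nontrivial symmetry of the Dynkin diagram.
  Qu\'eguiner-Mathieu and Tignol determined the types $^2\sfA_n$ and
  $^2\sfD_n$ for which this condition is sufficient, and those for
  which an outer automorphism can always be chosen of order~$2$. We
  give a short proof of their theorem. One lemma on leading
  coefficients of matrices replaces the theory of hermitian forms over
  Henselian fields. The orthogonal examples all come from the
  quaternion algebra $(-1,x)$, and the unitary examples of rank at
  least~$7$ are diagonal forms with monomial entries.

  \medskip\noindent\textsc{R\'esum\'e.}
  \foreignlanguage{french}{Qu\'eguiner-Mathieu et Tignol ont
  d\'etermin\'e les types $^2\sfA_n$ et $^2\sfD_n$ pour lesquels
  l'invariance de la classe de Tits entra\^{\i}ne l'existence d'un
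  automorphisme ext\'erieur, et ceux pour lesquels un tel automorphisme
  peut toujours \^etre choisi d'ordre~$2$. Nous donnons de leur
  th\'eor\`eme une d\'emonstration courte, fond\'ee sur un calcul de
  coefficients dominants et sur des exemples plus simples.}
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely almost simple algebraic group over a field
$F$, either adjoint or simply connected, and let $\Delta$ be its Dynkin
diagram. An automorphism of $G$ is \emph{outer} if it has nontrivial
image under the homomorphism
\[
\gAut(G)(F)\to\gAut(\Delta)(F).
\]
For split groups this homomorphism has a section, but in general it
need not be onto. Garibaldi \cite[\S2]{Gar} showed that its image fixes
the Tits class $t_G\in H^2(F,C)$, where $C$ denotes the center of the
simply connected cover of $G$. Garibaldi and Petersson
\cite[Conjecture~1.1.2]{GP} conjectured that the image is the whole
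stabilizer of $t_G$.

When $G$ has type $^2\sfA_n$ ($n\geq2$) or $^2\sfD_n$ ($n\geq3$), the
group $\gAut(\Delta)(F)$ has a single nontrivial element $\pi$.
Following Qu\'eguiner-Mathieu and Tignol \cite{QT}, consider these
properties, each of which implies the preceding one:
\begin{description}
\item[(Out~1)] $\pi(t_G)=t_G$;
\item[(Out~2)] $\pi$ lifts to an element of $\gAut(G)(F)$;
\item[(Out~3)] $\pi$ lifts to an element of order~$2$ of $\gAut(G)(F)$.
\end{description}
Our purpose is to give a short proof of their main result, which
disproves the conjecture.

\begin{thm}[{\cite[Theorem~1.1]{QT}}]
  \label{main.thm}
  For absolutely almost simple groups that are adjoint or simply
  connected, the following hold.
  \begin{enumerate}
  \item Over any field, the three properties are equivalent for every
    group of type $^2\sfA_n$ with $n\geq2$ even or $n=5$.
  \item Fix one of the types $^2\sfA_n$ with $n\geq3$ odd and
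    $n\neq5$, or $^2\sfD_n$ with $n\geq3$. Some group of this type
    satisfies (Out~1) but not (Out~2), and some group of this type
    satisfies (Out~2) but not (Out~3).
  \end{enumerate}
\end{thm}

The only earlier proof we know is that of \cite{QT}; the later work of
Barry and Tignol \cite{BT} applies its examples to rationality
questions. Most of the effort goes into assertion~(2). From \cite{QT}
we keep the idea of multiplying the entries of a diagonal hermitian
form by independent indeterminates, and the resulting criterion in
type~$\sfD$. The proof becomes simpler at three places.

First, similitudes of these generic forms are analyzed in \cite{QT}
with norms on vector spaces over Henselian fields and their associated
graded modules, once for involutions of the first kind and once for
unitary involutions. We work over a rational function field and take
the leading coefficient of one matrix (Lemma~\ref{leading.lem}). This
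covers both types together. Leading coefficient arguments are of
course classical in the theory of quadratic forms; for similitudes
over Laurent series in one variable, see \cite[\S4]{BT}.

Second, the unitary examples of \cite{QT} are built on the hardest
orthogonal example, and they require a classification of its
square-central similitudes. We show that, for a generic quaternion
algebra with generators $i$, $j$ and a generic quadratic extension
$F(z)/F$, the diagonal entries
\[
zi,\quad zj,\quad zij,\quad 1,\quad\ldots,\quad 1
\]
already suffice (Proposition~\ref{Aexamples.prop}). The reason is that
every monomial in $i$, $j$, $z$ commutes with one of the first three
entries. The argument is independent of type~$\sfD$ and of dyadic
valuations.

Third, all our orthogonal examples, for $n$ even or odd, come from the
algebra $(-1,x)$ over $\Q(x)$ or $\Q(\sqrt{-3})(x)$
(Proposition~\ref{Dexamples.prop}). We need neither Pfister's subform
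theorem nor descent of Clifford algebras. The one arithmetic step,
Lemma~\ref{slot.lem}, is obtained by specializing
\cite[Example~3.12]{QT}, itself adapted from \cite{ELTW}, and we follow
the plan of its proof. After specialization, the composite valuation
and the ramification results quoted there reduce to a computation
modulo~$2$. As far as we recall, the three square classes in that
lemma already occur in the work of Amitsur, Rowen and Tignol
\cite{ART}.

Section~\ref{translation.sec} expresses the three properties in terms
of matrices; this translation is known, see \cite[\S9]{GP} and
\cite[\S2]{QT}. Section~\ref{orthogonal.sec} contains the lemma on
leading coefficients and the examples of type $^2\sfD_n$, which include
type $^2\sfA_3={}^2\sfD_3$. Section~\ref{unitary.sec} proves
assertion~(1), by the arguments of \cite{GP} and \cite{QT} put in
matrix form, and gives the remaining examples. No result of \cite{QT}
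is assumed. We rely on standard facts from \cite{KMRT} and on the basic
properties of the Tits class in \cite{Gar}.

\subsection*{Notation}
A simply connected group and its adjoint quotient have the same
automorphisms and the same Tits class, so all groups below are adjoint.
Conjugation in a quaternion algebra is written $u\mapsto\bar u$. In
characteristic different from~$2$, we write $(a,b)_F$ for the usual
quaternion algebra and $(a,b)$ for its class in the additively written
Brauer group $\Br(F)$. This symbol is symmetric and bimultiplicative,
and it vanishes if and only if $b$ is a norm from $F(\sqrt a)$.

\section{Groups of type $\sfA$ and $\sfD$, and associated matrices}
\label{translation.sec}

Each character $\chi$ of $C$, with field of definition $F_\chi$,
induces a map $\chi_*\colon H^2(F,C)\to\Br(F_\chi)$. These maps are
jointly injective \cite[\S1]{Gar}, and $\chi_*(t_G)$ is the class of the
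Tits algebra of $\chi$, see \cite[\S27.B, (31.7)]{KMRT}. Writing
characters additively, we see that (Out~1) is equivalent to
\begin{equation}
  \label{tits.eq}
  (\chi-\chi\pi)_*(t_G)=0\text{ in }\Br(F_\chi)
  \qquad\text{for every $\chi$ such that $\chi\pi\neq\chi$.}
\end{equation}
We let $\chi_0$ be the character by which $C$ acts in the standard
representation.

\subsection{Type $\sfA$}
\label{A.sec}

The adjoint groups of type $^2\sfA_n$, $n\geq2$, are the groups
$G=\gPGU(B,\tau)$, where $B$ is central simple of degree $n+1$ over a
separable quadratic field extension $K$ of $F$, and $\tau$ is an
involution that restricts to the nontrivial automorphism $\iota$ of
$K/F$. We have $\gAut(G)(F)=\Aut_F(B,\tau)$, and the outer automorphisms
are the $\iota$-semilinear ones \cite[(26.9), (26.10)]{KMRT}.

The characters of $C$ are the multiples of $\chi_0$, and
$\chi\pi=-\chi$. Those moved by $\pi$, among them $\chi_0$, have field of
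definition $K$. The Tits algebra of $\chi_0$ is $B$. By
\eqref{tits.eq}, \emph{(Out~1) holds if and only if $2[B]=0$ in
$\Br(K)$.}

\subsection{Type $\sfD$}
\label{D.sec}

In this type we only have to produce examples, so we assume that $F$
has characteristic~$0$. Let $A$ be a central simple $F$-algebra of
degree $2n\geq6$ with an orthogonal involution $\sigma$. Its
discriminant is the square class of $(-1)^n\Nrd(a)$, for any unit $a$
with $\sigma(a)=-a$ \cite[(7.2)]{KMRT}. Assume that
$Z=F(\sqrt{\disc\sigma})$ is different from $F$. Then
$G=\gPGO^+(A,\sigma)$ has type $^2\sfD_n$.

Over an algebraic closure, $\gPGO^+(A,\sigma)$ is the group of inner
automorphisms of $G$, and a hyperplane reflection induces $\pi$. Hence
conjugation identifies $\gPGO(A,\sigma)=\gAut(A,\sigma)$ with the inverse
image of $\{1,\pi\}$ in $\gAut(G)$. Now $\gAut(\Delta)(F)=\{1,\pi\}$; for
$n=4$ this holds because a transposition generates its own centralizer
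in the symmetric group on three letters. Taking Galois invariants, we
get $\gAut(G)(F)=\Aut_F(A,\sigma)$. The outer automorphisms are the
conjugations by improper similitudes, that is, by the elements $g$ with
$\sigma(g)g=\mu\in F^\times$ and $\Nrd(g)=-\mu^n$ \cite[(12.24)]{KMRT}.

The only characters moved by $\pi$ are the two half-spin characters.
They have field of definition $Z$, and their difference is $\chi_0$,
whose Tits algebra is $A$. By \eqref{tits.eq}, \emph{(Out~1) holds if
and only if $Z$ splits $A$.}

\subsection{A common description}
\label{matrix.sec}

We consider a division algebra $D$, an automorphism $u\mapsto u^\iota$
of $D$, an involution $\theta$ commuting with it, and an invertible
matrix $H=\diag(w_1,\ldots,w_m)$ over $D$, in one of two situations.
\begin{description}
\item[Type $\sfA$] $D=D_0\otimes_FK$, where $D_0$ is $F$ or a quaternion
  $F$-algebra, and $\iota$ acts on the factor $K$. We set
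  $\theta(u)=\bar u^\iota$ (with $\bar u=u$ if $D=K$) and require
  $\theta(w_r)=w_r$ for all $r$.
\item[Type $\sfD$] $D$ is a quaternion $F$-algebra, $\iota$ is the
  identity, $\theta(u)=\bar u$, and the $w_r$ are pure quaternions.
\end{description}
For $X\in M_m(D)$, define $X^\iota$ entrywise, and let $X^*$ be the
transpose of $\theta(X)$. The involution $\sigma_H(X)=H^{-1}X^*H$ is
unitary in the first situation and orthogonal in the second. Let $G(H)$
be the corresponding adjoint group; we assume that the conditions on
the degree and the discriminant in \S\ref{A.sec} or \S\ref{D.sec} hold.

Call $g\in\GL_m(D)$ an \emph{outer similitude} of $H$, with multiplier
$\mu\in F^\times$, if
\begin{equation}
  \label{sim.eq}
  g^*H^\iota g=\mu H,\qquad\text{and moreover }
  \Nrd(g)=-\mu^m\text{ in type $\sfD$.}
\end{equation}
Call it \emph{involutive} if $g^\iota g$ is central in $M_m(D)$.

\begin{lemma}
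  \label{matrix.lem}
  The group $G(H)$ satisfies (Out~2) if and only if $H$ has an outer
  similitude, and (Out~3) if and only if $H$ has an involutive one.
\end{lemma}

\begin{proof}
  By the Skolem--Noether theorem, the automorphisms of $M_m(D)$ that
  act as $\iota$ on the center are the maps
  $\varphi(X)=g^{-1}X^\iota g$. The matrices $\varphi\sigma_H(X)$ and
  $\sigma_H\varphi(X)$ have the form $M^{-1}(X^\iota)^*M$, with
  $M=H^\iota g$ and $M=(g^*)^{-1}H$ respectively. So $\varphi$ commutes
  with $\sigma_H$ if and only if $g^*H^\iota g=\mu H$ for a central
  $\mu$, and applying $*$ then shows $\mu\in F^\times$. By
  \S\ref{A.sec} and \S\ref{D.sec}, the outer automorphisms are therefore
  given by \eqref{sim.eq}. Finally, $\varphi^2$ is conjugation by
  $g^\iota g$.
\end{proof}

\section{Diagonal similitudes and examples: the orthogonal case}
\label{orthogonal.sec}

We first reduce the problem to diagonal matrices. This step applies to
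both types, and it is used again in \S\ref{Aexamples.sec}.

\subsection{Generic diagonal forms}

Let $D$ and $H$ be as in \S\ref{matrix.sec}. Take indeterminates $t_1$,
\ldots, $t_m$, extend scalars to $\hat F=F(t_1,\ldots,t_m)$, and set
\[
\hat H=\diag(t_1w_1,\ldots,t_mw_m).
\]

\begin{lemma}
  \label{leading.lem}
  Assume $m\geq3$. The $\hat F$-group $G(\hat H)$ satisfies (Out~2) if
  and only if $H$ has a diagonal outer similitude $c\in\GL_m(D)$. It
  satisfies (Out~3) if and only if there is such a $c$ that is
  involutive.
\end{lemma}

\begin{proof}
  We use Lemma~\ref{matrix.lem}. A diagonal outer similitude of $H$ is
  also one of $\hat H$, which gives the ``if'' parts.

  Conversely, let $g$ be an outer similitude of $\hat H$, with
  multiplier $\mu$. After multiplying $g$ by an element of
  $\hat F^\times$, we may assume that its entries lie in
  $D[t_1,\ldots,t_m]$. Write $t_r=s_r^2$, where the $s_r$ are central
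  indeterminates fixed by $\iota$ and $\theta$. Put
  $S=\diag(s_1,\ldots,s_m)$ and $P=SgS^{-1}$. Since $\hat H=SHS$, we have
  \[
  P^*H^\iota P=\mu H.
  \]
  Here $P$ is a Laurent polynomial in $s_1$, \ldots, $s_m$ with
  coefficients in $M_m(D)$, hence $\mu$ is one with coefficients in $F$.
  Let $c\,s^\alpha$, with $\alpha\in\Z^m$, be the leading term of $P$ for
  the lexicographic order. Then $\mu$ has no term higher than
  $s^{2\alpha}$, and its coefficient $\nu\in F$ at $s^{2\alpha}$ satisfies
  \begin{equation}
    \label{leading.eq}
    c^*H^\iota c=\nu H.
  \end{equation}

  The $(p,r)$-entry of $P$ lies in $s_ps_r^{-1}D[s_1^2,\ldots,s_m^2]$.
  So, if $c_{pr}\neq0$ for some $p\neq r$, then $\alpha_p$ and $\alpha_r$
  are exactly the odd coordinates of $\alpha$, and all the entries of $c$
  other than $c_{pr}$ and $c_{rp}$ vanish. Thus $c$ is either diagonal
  or supported on two such positions. In both cases some column of $c$
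  has exactly one nonzero entry, say $c_{pr}$, and \eqref{leading.eq}
  gives $\nu w_r=\theta(c_{pr})w_p^\iota c_{pr}\neq0$. Hence $\nu\neq0$
  and $c$ is invertible. As $m\geq3$, it follows that $c$ is diagonal.

  In type $\sfD$ we have $\Nrd(P)=\Nrd(g)=-\mu^m$. The reduced norm is
  a homogeneous polynomial of degree $2m$, so the coefficients of
  $s^{2m\alpha}$ give $\Nrd(c)=-\nu^m$. In both types, $c$ is therefore
  an outer similitude of $H$. If $g^\iota g$ is central, then so is
  $P^\iota P=Sg^\iota gS^{-1}$, and so is its coefficient $c^\iota c$ at
  $s^{2\alpha}$.
\end{proof}

\subsection{Diagonal similitudes of skew-hermitian forms}

Consider type $\sfD$, with $m=n\geq3$, and let $a_r=w_r^2\in F^\times$.
Since $\sigma_{\hat H}(\hat H)=-\hat H$, the discriminant of
$\sigma_{\hat H}$ is the square class of $a_1\cdots a_n$, which we
assume nontrivial. Call $\nu\in F^\times$ \emph{admissible} if each of
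the symbols
\[
(a_1,\nu),\ \ldots,\ (a_n,\nu)
\]
is $0$ or $[D]$, and the value $[D]$ occurs an odd number of times. The
following criterion is part of \cite[Proposition~3.6]{QT}, where the
base is a field of iterated Laurent series.

\begin{prop}
  \label{criterion.prop}
  The group $G(\hat H)$ satisfies (Out~2) if and only if there is an
  admissible $\nu$. If it satisfies (Out~3), there is $\nu\in F^\times$
  such that $(a_r,\nu)=[D]$ for all $r$.
\end{prop}

\begin{proof}
  We apply Lemma~\ref{leading.lem}. For $c=\diag(c_1,\ldots,c_n)$ and
  $\nu\in F^\times$, the equation $c^*Hc=\nu H$ reads
  $\bar c_rw_rc_r=\nu w_r$ for all $r$. Taking reduced norms, and then
  multiplying on the left by $c_r$, we find that it amounts to
  \[
  \Nrd(c_r)=\varepsilon_r\nu\quad\text{and}\quad
  c_rw_r=\varepsilon_rw_rc_r,\qquad\text{with }\varepsilon_r=\pm1.
  \]
  For $\varepsilon_r=1$, this says that $c_r\in F(w_r)$ has norm $\nu$;
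  such a $c_r$ exists if and only if $(a_r,\nu)=0$. For
  $\varepsilon_r=-1$, it says that $c_r$ is a pure quaternion that
  anticommutes with $w_r$ and has square $\nu$; such a $c_r$ exists if
  and only if $(a_r,\nu)=[D]$. Since
  $\Nrd(c)=\varepsilon_1\cdots\varepsilon_n\nu^n$, the first assertion
  follows.

  Suppose that $c$ is an outer similitude and $c^2$ is central. Some
  $\varepsilon_r$ is $-1$, hence $c^2=\nu$, and $\nu$ is not a square in
  $F$ because $(a_r,\nu)\neq0$. If some $\varepsilon_p$ were $1$, then
  $c_p^2=\nu=\bar c_pc_p$ would give $c_p\in F$, and $\nu$ would be a
  square. So all the signs are $-1$.
\end{proof}

To rule out admissible elements, we use the following observation,
which is clear after scalar extension to $E$.
\begin{itemize}
\item[$(*)$] If $\nu$ is admissible, and $a_p/a_r$ is a square in a
  field $E\supset F$ that does not split $D$, then $(a_p,\nu)=(a_r,\nu)$
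  in $\Br(F)$.
\end{itemize}

\subsection{Examples of type $^2\sfD_n$}

Let $\omega$ be a primitive cube root of unity, let $k=\Q$ or
$k=\Q(\omega)$, and set
\[
F=k(x),\qquad D=(-1,x)_F,
\]
with generators $i$, $j$ such that $i^2=-1$, $j^2=x$ and $ji=-ij$.
Since $-1$ is not a square in $k$, a nonzero sum of two squares in
$k((x))$ or $k((1/x))$ has even valuation. Neither of these fields
splits $D$, which is thus a division algebra.

\begin{lemma}
  \label{slot.lem}
  No $\nu\in F^\times$ satisfies $(-1,\nu)=(x,\nu)=(-1-x^2,\nu)=[D]$.
\end{lemma}

\begin{proof}
  These equations would give
  \begin{equation}
    \label{norms.eq}
    (x,-\nu)=0,\qquad(1+x^2,\nu)=0,\qquad(-1,x\nu)=0.
  \end{equation}
  We may assume $k=\Q(\omega)$. The element $2$ is prime in
  $\Z[\omega][x]$. It defines a discrete valuation $v$ on $F$, with
  $v(2)=1$ and residue field $\mathbb{F}_4(x)$. As $x$ is not a square
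  in the residue field, $v(f^2-xh^2)=2\min(v(f),v(h))$ for $f$, $h\in F$.
  By the first equation in \eqref{norms.eq}, $v(\nu)$ is even.
  Multiplying $\nu$ by a square, we may assume $v(\nu)=0$.

  Both $1+x^2=(1+x)^2-2x$ and $-1=1^2-2$ have the form $d=e^2-2u$ with
  $v(e)=v(u)=0$. For such a $d$, every norm from $F(\sqrt d)$ can be
  written
  \[
  (f+eh)^2-dh^2=f^2+2efh+2uh^2\qquad\text{with $f$, $h\in F$.}
  \]
  Suppose that this norm has value $0$. If $v(f)>v(h)$, the last term
  has strictly the smallest value, which is impossible because that
  value is odd. So $v(f)\leq v(h)$, the term $f^2$ has strictly the
  smallest value, and the residue of the norm is a square. By
  \eqref{norms.eq}, the residues of $\nu$ and $x\nu$ are both nonzero
  squares. Then $x$ is a square in $\mathbb{F}_4(x)$, a contradiction.
\end{proof}

Consider the pure quaternion $q=(1+x)i+j+ij$, whose square is
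$-1-x^2$.

\begin{prop}
  \label{Dexamples.prop}
  Let $n\geq3$ and $H=\diag(i,j,w,\ldots,w)\in M_n(D)$. In each of the
  following cases, $G(\hat H)$ has type $^2\sfD_n$ and satisfies (Out~1).
  \begin{enumerate}
  \item If $k=\Q(\omega)$ and $w=q$, then (Out~2) holds and (Out~3)
    fails.
  \item If $n$ is odd, $k=\Q$ and $w=q$, then (Out~2) fails.
  \item If $n$ is even, $k=\Q(\omega)$ and $w=i+j$, then (Out~2) fails.
  \end{enumerate}
\end{prop}

\begin{proof}
  If $n$ is odd, then $w=q$ and the discriminant is represented by
  $x(1+x^2)=(j+xij)^2$. If $n$ is even, then $\omega\in k$ and the
  discriminant is represented by $-x=(\omega j+\omega^2ij)^2$. In both
  cases it is the square of a nonzero pure quaternion. So it defines a
  quadratic field extension of $\hat F$ that splits $D$, and
  \S\ref{D.sec} gives the type and (Out~1). For the rest we use
  Proposition~\ref{criterion.prop}.

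  (1) Both $-1=\omega^2+\omega^4$ and $1+x^2$ are sums of two squares, so
  $(-1,-1)=(-1-x^2,-1)=0$. Since $(x,-1)=[D]$, the element $\nu=-1$ is
  admissible, and (Out~2) holds. Lemma~\ref{slot.lem} excludes (Out~3).

  (2) Embed $F$ in $\R$ by sending $x$ to a negative transcendental
  number. Then $\R$ does not split $D$, and all the $a_r$ are negative.
  If $\nu$ were admissible, the symbols $(a_r,\nu)$ would all be equal by
  $(*)$, hence all equal to $[D]$. This contradicts
  Lemma~\ref{slot.lem}.

  (3) Here $a_1=-1$, $a_2=x$ and $a_3=\dots=a_n=x-1$. The element
  $a_3/a_1=1-x$ is a square in $k((x))$, and $a_3/a_2=1-1/x$ is a square
  in $k((1/x))$. If $\nu$ were admissible, the symbols $(a_r,\nu)$ would
  all be equal by $(*)$. As $n$ is even, $[D]$ would occur an even number
  of times, a contradiction.
\end{proof}

This proves Theorem~\ref{main.thm}(2) for all the types $^2\sfD_n$ with
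$n\geq3$, and so also for $^2\sfA_3={}^2\sfD_3$.

\section{Diagonal similitudes and examples: the unitary case}
\label{unitary.sec}

In a quaternion algebra with unitary involution, the symmetric elements
form a vector space of dimension~$4$ over $F$. Three diagonal entries
therefore admit a common orthogonal vector, which provides an outer
automorphism of order~$2$. In our examples, the first four entries form
an orthogonal basis.

\subsection{Types $^2\sfA_n$ with $n$ even, and $^2\sfA_5$}

In this subsection the characteristic is arbitrary. The split case
below is \cite[Corollary~9.1.2]{GP}, and the use of an orthogonal vector
comes from \cite[Proposition~4.3]{QT}.

\begin{proof}[Proof of Theorem~\ref{main.thm}(1)]
  Let $G=\gPGU(B,\tau)$ satisfy (Out~1), with $\deg B$ odd or equal
  to~$6$. We have to prove (Out~3). Since $2[B]=0$, the index of $B$ is
  a power of~$2$, and it divides $\deg B$. So $B=M_m(D)$, where either
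  $D=K$, or $D$ is a quaternion division algebra and $m=3$. In the
  second case $D$ has a $K/F$-unitary involution because $B$ has one,
  and by a theorem of Albert it has the form $D_0\otimes_FK$
  \cite[(3.1), (2.22)]{KMRT}. In both cases $\tau$ is adjoint to a
  hermitian form over $(D,\theta)$ \cite[(4.2)]{KMRT}. As $\theta$ is
  unitary, this form can be diagonalized in every characteristic. Thus
  $G=G(H)$ with $H$ as in \S\ref{matrix.sec}, and by
  Lemma~\ref{matrix.lem} we need an involutive outer similitude.

  If $D=K$, then $H^\iota=H$ and the identity matrix will do. Otherwise,
  let $W$ be the $4$-dimensional $F$-space of elements $u\in D$ with
  $\theta(u)=u$, that is, $u^\iota=\bar u$. For $u$, $w\in W$, the
  scalars $\Nrd(u)$ and $\Trd(u\bar w)=u\bar w+w\bar u$ are fixed by
  $\iota$, so they lie in $F$. The three $F$-linear equations
  $\Trd(u\bar w_r)=0$ thus have a nonzero solution $u\in W$. Then
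  \[
  \theta(u)w_r^\iota u=u\bar w_ru=-w_r\bar uu=-\Nrd(u)\,w_r
  \quad(r=1,2,3),\qquad u^\iota u=\Nrd(u).
  \]
  Hence $\diag(u,u,u)$ is an involutive outer similitude of $H$.
\end{proof}

\subsection{Examples of type $^2\sfA_n$}
\label{Aexamples.sec}

Let $k$ be any field of characteristic different from~$2$, and let $x$,
$y$, $z$ be indeterminates. Set
\[
F=k(x,y,z^2),\qquad K=k(x,y,z),\qquad D=(x,y)_F\otimes_FK,
\]
with $i^2=x$, $j^2=y$ and $ji=-ij$. The automorphism $\iota$ fixes $i$
and $j$ and changes the sign of $z$, while $\theta$ changes the signs of
all three.

The monomials $i^aj^bz^e$ with $a$, $b$, $e\geq0$ form a $k$-basis of a
subring $R\subset D$, and every element of $D$ is the quotient of an
element of $R$ by an element of $k[x,y,z^2]$. Up to sign, monomials are
multiplied by adding exponents, and they are preserved by $\iota$ and
$\theta$. Order them lexicographically. Taking the leading term
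(coefficient included) is then multiplicative on $R$, and it commutes
with $\iota$ and $\theta$. In particular $R$ has no zero divisors, so
$D$ is a division algebra.

\begin{prop}
  \label{Aexamples.prop}
  Let $m\geq4$ and $H=\diag(zi,zj,zij,1,\ldots,1)\in M_m(D)$. The group
  $G(\hat H)$ has type $^2\sfA_{2m-1}$. It satisfies (Out~1) and does
  not satisfy (Out~3). It satisfies (Out~2) exactly when $-1$ is a
  square in $k$.
\end{prop}

\begin{proof}
  The entries $w_r$ of $H$ are fixed by $\theta$, and (Out~1) holds
  because $2[D]=0$. Since $w_r^\iota=-w_r$ for $r\leq3$, a matrix
  $c=\diag(c_1,\ldots,c_m)$ is an outer similitude of $H$ with multiplier
  $\nu\in F^\times$ if and only if
  \begin{equation}
    \label{A.eq}
    -\theta(c_r)w_rc_r=\nu w_r\quad(r\leq3),\qquad
    \theta(c_r)c_r=\nu\quad(r\geq4).
  \end{equation}
  If $\lambda\in k$ satisfies $\lambda^2=-1$, then
  $c=\diag(\lambda,\lambda,\lambda,1,\ldots,1)$ is a solution. By
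  Lemma~\ref{leading.lem}, it remains to show that if $c$ is any
  solution, then $-1$ is a square in $k$ and $c$ is not involutive.

  After scaling by $F^\times$, we may assume that all the $c_r$ lie in
  $R$. Let $u$ be the leading term of $c_4$, so that $\nu$ has leading
  term $\theta(u)u$. Being a central multiple of $1$, $i$, $j$ or $ij$,
  the element $u$ commutes with $w_r$ for some $r\leq3$. Fix such an
  $r$, and let $u'$ be the leading term of $c_r$. From \eqref{A.eq} we
  get
  \[
  -\theta(u')w_ru'=\theta(u)uw_r=\theta(u)w_ru.
  \]
  Comparing exponents gives $u'=\lambda u$ for some $\lambda\in k^\times$,
  and the equation becomes $\lambda^2=-1$. It follows that
  $c_r^\iota c_r$ and $c_4^\iota c_4$ have the opposite leading terms
  $-u^\iota u$ and $u^\iota u$. So $c^\iota c$ has two different diagonal
  entries, and it is not central.
\end{proof}

Taking $k=\Q$ and $k=\Q(\sqrt{-1})$, we obtain both kinds of examples in
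type $^2\sfA_n$ for every odd $n\geq7$. This completes the proof of
Theorem~\ref{main.thm}.

\end{document}
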